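# Contracting strategies gather in time Θ(nΔ) in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a contracting strategy, every robot at a vertex of the swarm's convex hull moves into the hull at unit speed. Braun, Castenow and Meyer auf der Heide proved that $n$ such robots in $\mathbb R^3$, with initial diameter $\Delta$, gather in time $O(\Delta n^{3/2})$. They asked whether $O(\Delta n)$ holds. We prove the bound $(n-1)\Delta/2$, in every dimension and for every norm. In Euclidean space this is optimal up to a factor $\pi$. We also prove an exactly sharp Euclidean bound: for $n\ge 8$ and given mean width, no contracting motion is slower than cyclic pursuit on the regular $n$-gon. Finally, the local strategy Move-on-Angle-Minimizer gathers in time at most $(n-1)/2$ in every dimension, which is exactly optimal in the worst case.

## 1. Introduction

### Model

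Let $p_1,\dots,p_n:[0,T]\to\mathbb R^d$ be Lipschitz trajectories. Write $v_i=p_i'$ and $K_t=\operatorname{conv}\{p_1(t),\dots,p_n(t)\}$. The trajectories form a **contracting motion of duration $T$** if, for almost every $t$, the hull $K_t$ is not a point and every robot $i$ located at a vertex of $K_t$ satisfies

$$\|v_i\|=1,\qquad v_i=\sum_j a_{ij}(p_j-p_i)\quad\text{for some }a_{ij}\ge0. \tag{1}$$

The second condition says that $v_i$ points into $K_t$, possibly along its boundary. Nothing is required of the other robots.

A run of a contracting strategy in the sense of [1, Definition 1], stopped before the robots have gathered, is such a motion. Upper bounds on $T$ are therefore upper bounds on the gathering time. Throughout, $\Delta$ is the diameter of $K_0$.

### Previous results

- Li, Markarian, Meyer auf der Heide and Podlipyan [2] introduced contracting strategies in the plane. They proved that the worst-case gathering time there is $\Theta(n\Delta)$.
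- Braun, Castenow and Meyer auf der Heide [1] proved $O(\Delta n^{3/2})$ in $\mathbb R^3$. Their main open question is whether this can be improved to $O(\Delta n)$. I know of no later improvement.
- As I recall it, Castenow's dissertation [3] extends the projection method of [1] to $\mathbb R^d$, with a bound of the form $O(\Delta n^{\log d})$. I have not rechecked that statement, and it is not used here.
- For robots with viewing range $1$, the planar strategy Move-on-Bisector takes time $\Theta(n)$ [4]. For its three-dimensional generalization, Move-on-Angle-Minimizer, the bound in [1] is $O(\Delta n^{3/2})$.

For the special case of cyclic pursuit, a dimension-free bound in terms of the length of the pursuit loop is known [5, §3]. That length can be of order $n\Delta$, and the bound is then of order $n^2\Delta$. The $\Theta(\Delta^2)$ bounds of [6] concern a different model, with discrete rounds.

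### New results

The first theorem answers the question of [1].

**Theorem 1.** *For every $d$ and every norm on $\mathbb R^d$, every contracting motion of $n$ robots satisfies*

$$T\le \frac{(n-1)\Delta}{2}.$$

*In Euclidean space of any dimension $d\ge2$, there are contracting motions with $T\ge n\Delta/(2\pi)$ for every $n\ge2$.*

In particular, Continuous-3d-Go-To-The-Center, which is contracting by [1], gathers in time at most $(n-1)\Delta/2$.

The remaining results use the Euclidean norm $|\cdot|$. Let $g$ be a standard Gaussian vector. The *first intrinsic volume* of a compact convex set $K$ is

$$V_1(K)=\sqrt{2\pi}\;\mathbb E\max_{x\in K}\langle g,x\rangle .$$

This is the mean width, normalized so that it does not depend on the ambient dimension. For a planar set it is half the perimeter. In $\mathbb R^3$ it is twice the mean width, and so at most twice the diameter.

**Theorem 2.** *Let $n\ge8$. Every contracting motion of $n$ robots in Euclidean $\mathbb R^d$ satisfies*

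$$T\le \frac{V_1(K_0)}{n\sin^2(\pi/n)}.$$

*For every $d\ge2$, cyclic pursuit on a regular $n$-gon attains equality.*

In $\mathbb R^3$ this gives $T\le(2/\pi^2+o(1))\,n\Delta$, within a factor $4/\pi+o(1)$ of the lower bound.

**Theorem 3.** *Let $n\ge8$ and $d\ge2$. Let $T^*$ be the supremum of the durations of contracting motions of $n$ robots that start in a Euclidean ball of radius $R$ in $\mathbb R^d$. Then*

$$\frac{R}{\sin(\pi/n)}\le T^*\le\frac{2R}{\sin(\pi/n)}.$$

*For $d=3$, the upper bound can be reduced by $nR/4$. The ratio of the two bounds then tends to $2-\pi/4<1.22$.*

The last result concerns robots with viewing range $1$. The strategy and its executions are defined in Section 6.

**Theorem 4.** *Suppose the initial visibility graph in $\mathbb R^d$ is connected, and let $L\le n-1$ be the length of its minimum spanning tree. Executions of Move-on-Angle-Minimizer exist, and each of them gathers by time $L/2\le(n-1)/2$. No strategy with speeds at most $1$ has a worst-case gathering time below $(n-1)/2$.*

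## 2. Preliminaries and the lower bound

Call $t\in(0,T)$ **regular** if:

- all the $p_i$ are differentiable at $t$;
- the contracting condition holds at $t$;
- $p_i(t)=p_j(t)$ implies $v_i(t)=v_j(t)$.

Almost every time is regular. Indeed, a zero of $p_i-p_j$ with nonzero derivative is an isolated zero, and there are only countably many of these.

**Cyclic pursuit.** The following example is classical. Put $\sigma=\sin(\pi/n)$ and identify a plane in $\mathbb R^d$ with $\mathbb C$. For $0\le t<R/\sigma$, let

$$p_j(t)=(R-\sigma t)\,e^{\mathrm i\theta_j(t)},\qquad \theta_j(t)=\frac{2\pi j}{n}+\cot\frac\pi n\,\ln\frac{R}{R-\sigma t}.$$

Then $v_j=(-\sigma+\mathrm i\cos\frac\pi n)e^{\mathrm i\theta_j}$ is a unit vector, and $p_{j+1}-p_j=2\sigma(R-\sigma t)v_j$, with indices modulo $n$. So this is a contracting motion of duration $T=R/\sigma$.

Here $\Delta\le2R$ and $V_1(K_0)=nR\sigma$. Hence

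$$T\ge \frac{n\Delta}{2\pi}\qquad\text{and}\qquad T=\frac{V_1(K_0)}{n\sigma^2}.$$

This proves the lower bounds in Theorems 1 and 3 and the equality statement in Theorem 2.

## 3. Proof of Theorem 1

Write $d_{ik}(t)=\|p_i(t)-p_k(t)\|$. Our potential is the largest possible mean distance between two independent, identically distributed random robots:

$$G(t)=\max\Big\{\sum_{i,k}w_iw_k\,d_{ik}(t)\;:\;w_i\ge0,\ \sum_iw_i=1\Big\}.$$

This functional is classical in distance geometry [7]. We also borrow the idea of reading an averaging process backwards in time as a Markov chain. It goes back to Kolmogorov's absolute probability sequences; see [8] for its use in consensus problems.

The idea of the proof is as follows. Run time backwards and let two independent tokens jump between robots at the rates $a_{ij}$ from (1). By convexity, their expected distance does not decrease. With probability at least $1/n$ they sit on the same robot, and then their expected distance grows at rate at least $2$.

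The function $G$ is nonnegative, and it is Lipschitz because it is a maximum of uniformly Lipschitz functions. Every probability vector satisfies $\sum_iw_i^2\ge1/n$, so

$$G(0)\le(1-1/n)\Delta. \tag{2}$$

We claim that

$$G'(t)\le-2/n \tag{3}$$

at every regular time $t$ at which $G$ is differentiable. Fix such a $t$ and omit it from the notation.

**Step 1: some maximizer is supported on vertices.** Write each position as a convex combination $p_i=\sum_jM_{ij}p_j$, using only robots $j$ located at vertices of $K_t$. The triangle inequality gives

$$d_{ik}\le\sum_{j,l}M_{ij}M_{kl}\,d_{jl}.$$

Replacing a maximizer $w$ by $wM$ therefore does not decrease the objective.

Fix a maximizer $w$ supported on robots at vertices. If $w_i>0$, choose $a_{ij}$ as in (1). If $w_i=0$, put $a_{ij}=0$.

**Step 2: a competitor at time $t-\varepsilon$.** For small $\varepsilon>0$,

$$w_j^\varepsilon=w_j+\varepsilon\Big(\sum_iw_ia_{ij}-w_j\sum_la_{jl}\Big)$$

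is a probability vector. By the symmetry of $d_{ik}$,

$$\sum_{i,k}w^\varepsilon_iw^\varepsilon_k\,d_{ik}=G(t)+2\varepsilon\sum_{i,k}w_iw_k\sum_ja_{ij}(d_{jk}-d_{ik})+O(\varepsilon^2). \tag{4}$$

Choose linear functionals $\xi_{ik}$ of dual norm at most $1$ such that

$$\xi_{ik}(p_i-p_k)=d_{ik},\qquad \xi_{ki}=-\xi_{ik},\qquad \xi_{ii}=0.$$

Then

$$d_{ik}(t-\varepsilon)\ge\xi_{ik}\big(p_i(t-\varepsilon)-p_k(t-\varepsilon)\big)=d_{ik}-\varepsilon\,\xi_{ik}(v_i)-\varepsilon\,\xi_{ki}(v_k)+o(\varepsilon). \tag{5}$$

Use $w^\varepsilon$ in the definition of $G(t-\varepsilon)$. By (4) and (5),

$$G(t-\varepsilon)\ge G(t)+2\varepsilon\sum_{i,k}w_iw_kB_{ik}+o(\varepsilon),$$

where

$$B_{ik}=\sum_ja_{ij}(d_{jk}-d_{ik})-\xi_{ik}(v_i).$$

**Step 3: bounding $B_{ik}$.** Let $w_i>0$. Substituting (1) and $d_{ik}=\xi_{ik}(p_i-p_k)$ gives

$$B_{ik}=\sum_ja_{ij}\big(d_{jk}-\xi_{ik}(p_j-p_k)\big)\ge0.$$

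On the diagonal $\xi_{ii}=0$, so

$$B_{ii}=\sum_ja_{ij}\|p_j-p_i\|\ge\|v_i\|=1.$$

Therefore $-G'(t)\ge2\sum_iw_i^2\ge2/n$, which is (3).

Integrating (3) and using (2) gives $2T/n\le(1-1/n)\Delta$, that is, $T\le (n-1)\Delta/2$. ∎

## 4. Two Gaussian inequalities

Let $\gamma$ denote standard Gaussian measure in the relevant dimension. Let $\varphi$ and $\Phi$ be the one-dimensional Gaussian density and distribution function. For a measurable set $C\subseteq\mathbb R^d$ and a unit vector $e$, put

$$b(C)=\sqrt{2\pi}\;\mathbb E[g\,\mathbf 1_C(g)],\qquad H_e=\{x:\langle x,e\rangle\ge0\}.$$

Note that $b(H_e)=e$.

**Lemma 5.** *If $C\subseteq H_e$ is measurable, then $\langle b(C),e\rangle\ge|b(C)|^2$.*

*Proof.* Let $u$ be a unit vector. The symmetry $g\mapsto-g$ gives

$$\mathbb E\big[|\langle g,u\rangle|\mathbf 1_{H_e}\big]=\tfrac12\,\mathbb E|\langle g,u\rangle|=1/\sqrt{2\pi}.$$

Using $x_+=(|x|+x)/2$, we get

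$$\langle b(C),u\rangle\le\sqrt{2\pi}\;\mathbb E\big[\langle g,u\rangle_+\mathbf 1_{H_e}\big]=\frac{1+\langle e,u\rangle}{2}.$$

Since $u$ is arbitrary, $|b(C)-e/2|\le1/2$. Squaring gives the claim. ∎

The second inequality needs two standard facts. Let $M$ be a closed set with $0<\gamma(M)<1$, let $B$ be the closed unit ball, let $\rho\ge0$, and let $z$ be a vector. Then

$$\Phi^{-1}(\gamma(M+\rho B))\ge\Phi^{-1}(\gamma(M))+\rho, \tag{6}$$

$$\Phi^{-1}(\gamma(M+z))\ge\Phi^{-1}(\gamma(M))-|z|. \tag{7}$$

Inequality (6) is the Gaussian isoperimetric inequality of Borell and Sudakov–Tsirelson [9]. Inequality (7) is the shift inequality [10]. To verify it, write

$$\gamma(M+z)=\int_M \exp\big(-\langle z,y\rangle-|z|^2/2\big)\,d\gamma(y).$$

For fixed $\gamma(M)$, this integral is smallest for a half-space $\{y:\langle z,y\rangle\ge a\}$, and there (7) is an equality.

The next lemma is a form of the Landau–Shepp dilation inequality [11]. We include a proof because we need it for sets that may not contain the origin.

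**Lemma 6.** *Let $A$ be a closed convex proper subset of a Euclidean space, with nonempty interior. Put $\psi(s)=\Phi^{-1}(\gamma(sA))$. Then $\psi(s)/s$ is nondecreasing on $(0,\infty)$.*

*Proof.* Put $r=\operatorname{dist}(0,\partial A)$ if $0\in A$, and $r=-\operatorname{dist}(0,A)$ otherwise. Let $z$ be a point of $\partial A$ nearest to the origin.

There is a unit vector $u$ with $A\subseteq\{y:\langle y,u\rangle\le r\}$. If $0\in A$, take an outer normal at $z$. Otherwise take $u=-z/|z|$. It follows that $\psi(s)\le rs$.

Let $s'>s$. By convexity, $s'A=sA+(s'-s)A$. If $0\in A$, then $rB\subseteq A$, and we apply (6). Otherwise $s'A\supseteq sA+(s'-s)z$ with $|z|=-r$, and we apply (7). In both cases

$$\psi(s')\ge\psi(s)+(s'-s)r\ge\psi(s)+(s'-s)\frac{\psi(s)}s=\frac{s'}s\,\psi(s).\qquad∎$$

**Lemma 7.** *If $C\subseteq H_e$ is a closed convex cone and $\mu=\gamma(C)$, then $\langle b(C),e\rangle\ge\sin^2(\pi\mu)$.*

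*Proof.* The cases $\mu=0$ and $\mu=1/2$ are immediate. Assume $0<\mu<1/2$, which forces $d\ge2$.

Write points as $se+y$ with $y\in e^\perp$, and put $A=\{y\in e^\perp:e+y\in C\}$. The section of $C$ at height $s>0$ is $sA$. Since $0<\mu<1/2$, the set $A$ satisfies the hypotheses of Lemma 6 in $e^\perp$.

We compare $C$ with a wedge. Let $y_1$ be the first coordinate in an orthonormal basis of $e^\perp$. Put $c=-\cot(2\pi\mu)$ and

$$C^*=\{se+y:\ s\ge0,\ y_1\le cs\}.$$

In the polar coordinates $(y_1,s)=(-\rho\cos\theta,\rho\sin\theta)$, this wedge is $0\le\theta\le2\pi\mu$. Under $\gamma$, the angle $\theta$ is uniform and independent of $\rho$, and $\mathbb E\rho=\sqrt{\pi/2}$. Thus $\gamma(C^*)=\mu$ and

$$\langle b(C^*),e\rangle=\sqrt{2\pi}\,\sqrt{\frac\pi2}\;\frac1{2\pi}\int_0^{2\pi\mu}\sin\theta\,d\theta=\sin^2(\pi\mu).$$

The Gaussian measures of the sections of $C$ and $C^*$ at height $s$ differ by

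$$D(s)=\Phi(\psi(s))-\Phi(cs).$$

The two cones have equal measure, so $\int_0^\infty D(s)\varphi(s)\,ds=0$. Moreover, $D(s)$ has the sign of $\psi(s)/s-c$, which is nondecreasing by Lemma 6. Hence there is $s_0>0$ with $(s-s_0)D(s)\ge0$ for all $s>0$. Consequently

$$\langle b(C)-b(C^*),e\rangle=\sqrt{2\pi}\int_0^\infty sD(s)\varphi(s)\,ds=\sqrt{2\pi}\int_0^\infty(s-s_0)D(s)\varphi(s)\,ds\ge0.\qquad∎$$

## 5. Proofs of Theorems 2 and 3

Put $W(t)=V_1(K_t)$. This is a nonnegative Lipschitz function. In $\mathbb R^3$ it is a constant multiple of the potential used in [1]. The analysis there discards a projection as soon as any one robot is slow in it, which costs the factor $\sqrt n$. We instead assign each direction only to the robot that is extreme in that direction.

For a configuration $P=(p_1,\dots,p_n)$, define the normal cone at robot $i$ and its measure by

$$N_i=\{x:\langle x,p_j-p_i\rangle\le0\text{ for all }j\},\qquad\mu_i(P)=\gamma(N_i).$$

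Let $I$ contain exactly one robot from each vertex of the hull. Almost every linear functional has a unique maximizer on the hull, and that maximizer is a vertex. So the cones $N_i$, $i\in I$, partition $\mathbb R^d$ up to a null set. In particular,

$$\sum_{i\in I}\mu_i=1,\qquad\text{and }\mu_i=0\text{ if }p_i\text{ is not a vertex.} \tag{8}$$

Fix a regular time $t$ and put $b_i=b(N_i)$. For almost every $g\in N_i$, the robots maximizing $\langle g,p_j(t)\rangle$ are exactly those located at $p_i(t)$. They all have velocity $v_i$, so $\max_j\langle g,p_j(\cdot)\rangle$ has derivative $\langle g,v_i\rangle$ at $t$. The difference quotients are bounded by a constant times $|g|$. By the partition and dominated convergence,

$$W=\sum_{i\in I}\langle b_i,p_i\rangle,\qquad W'=\sum_{i\in I}\langle b_i,v_i\rangle. \tag{9}$$

For $i\in I$, condition (1) shows that $-v_i$ is a unit vector and $N_i\subseteq H_{-v_i}$. Hence $\mu_i\le1/2$, and Lemmas 7 and 5 give, respectively,

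$$-W'\ge\sum_{i\in I}\sin^2(\pi\mu_i),\qquad\quad -W'\ge\sum_{i\in I}|b_i|^2. \tag{10}$$

### Proof of Theorem 2

Let $x_0=\pi/n\le\pi/8$, and let $\ell$ be the tangent line of $f(x)=\sin^2x$ at $x_0$. We claim that $f\ge\ell$ on $[0,\pi/2]$.

On $[0,\pi/4]$ this follows from convexity. On $[\pi/4,\pi/2]$ the function $f$ is concave, so it suffices to check that $\ell(\pi/2)\le1$. That inequality is equivalent to

$$(\pi-2x_0)\tan x_0\le1.$$

The function $(\pi-2x)\tan x$ has derivative $(\pi-2x-\sin2x)/\cos^2x$, which is positive on $(0,\pi/8]$. Its value at $\pi/8$ is $\frac{3\pi}4(\sqrt2-1)<0.98$. This proves the claim.

Pad the list $(\pi\mu_i)_{i\in I}$ with zeros to obtain $n$ numbers in $[0,\pi/2]$. By (8), their mean is $x_0$. The first inequality of (10) now gives

$$-W'\ge n\,\ell(x_0)=n\sin^2(\pi/n). \tag{11}$$

Integrating over $[0,T]$ proves the bound. Equality for cyclic pursuit was shown in Section 2. ∎

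Some restriction on $n$ is necessary. Three collinear robots take time $V_1(K_0)/2$, whereas $3\sin^2(\pi/3)>2$.

### Proof of Theorem 3

The lower bound was shown in Section 2. For the upper bound, put the origin at the centre of the ball. This does not change $W$.

First, the robots stay in the ball. The function $\max_i|p_i|^2$ is Lipschitz. At a regular time where it is differentiable, its derivative is $2\langle p_i,v_i\rangle$ for any maximizing $i$. Such a $p_i$ is a vertex, and $\langle p_i,p_j-p_i\rangle\le0$ for all $j$. By (1), the derivative is nonpositive.

Now (9), the Cauchy–Schwarz inequality and the second inequality of (10) give

$$W^2\le nR^2\sum_{i\in I}|b_i|^2\le-nR^2\,W'.$$

Combine this with (11), writing $\sigma=\sin(\pi/n)$. Almost everywhere,

$$-W'\ge\max\Big\{n\sigma^2,\ \frac{W^2}{nR^2}\Big\}.$$

Define the increasing function

$$J(y)=\int_0^y\frac{dx}{\max\{n\sigma^2,\;x^2/(nR^2)\}}.$$

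Then $(J\circ W)'\le-1$ almost everywhere, so $T\le J(W(0))$. The two terms of the maximum agree at $x=nR\sigma$. For $y\ge nR\sigma$ we therefore have

$$J(y)=\frac{2R}\sigma-\frac{nR^2}y.$$

This gives $T\le2R/\sigma$ in every dimension. In $\mathbb R^3$ we have $W(0)\le4R$ and $4R\ge nR\sigma$, so $T\le J(4R)=2R/\sigma-nR/4$. ∎

## 6. An optimal local strategy

Two robots now see each other when their Euclidean distance is at most $1$. The *local hull* of a robot is the convex hull of the robots it sees, including itself.

Move-on-Angle-Minimizer [1] assigns robot $i$ the following velocity $F_i(P)$.

- If the local hull is a point, or $p_i$ is not one of its vertices, then $F_i(P)=0$.
- Otherwise, let $e_1,\dots,e_k$ be the unit directions of the edges of the local hull leaving $p_i$. Then $F_i(P)$ is the unit vector $x$ that maximizes $\min_l\langle x,e_l\rangle$.

In the second case the maximum is positive, because $p_i$ is a vertex. The maximizer is unique, since the normalized sum of two distinct maximizers would be better. In particular, coincident robots receive the same velocity.

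### Every visible distance shrinks

For $p_i\ne p_j$, put $e_{ij}=(p_j-p_i)/|p_j-p_i|$. Recall that $\mu_i(P)$ refers to the global hull.

**Lemma 8.** *If robot $i$ sees robot $j$ and $p_i\ne p_j$, then $\langle F_i(P),e_{ij}\rangle\ge2\mu_i(P)$.*

*Proof.* If $p_i$ is not a vertex of its local hull, then it is not a vertex of the global hull, and both sides vanish.

Otherwise, let $C$ be the normal cone of the local hull at $p_i$. Put $\nu=\gamma(C)$ and $b=b(C)$. We have $N_i\subseteq C\subseteq H_{-e_l}$ for every $l$. Hence $\mu_i\le\nu\le1/2$. Also $\nu>0$, because $p_i$ is a vertex. Lemmas 5 and 7 give

$$\langle-b,e_l\rangle\ge\max\{|b|^2,\sin^2(\pi\nu)\}\ge|b|\sin(\pi\nu).$$

In particular $b\neq0$. Comparing $F_i(P)$ with the unit vector $-b/|b|$ gives

$$\langle F_i(P),e_l\rangle\ge\sin(\pi\nu)\ge2\nu\ge2\mu_i\qquad\text{for all }l. \tag{12}$$

The edges at a vertex of a polytope generate its tangent cone, so $e_{ij}=\sum_l\alpha_le_l$ with $\alpha_l\ge0$. The triangle inequality gives $\sum_l\alpha_l\ge1$, and the claim follows from (12). ∎

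The first inequality in (12) also follows from a theorem of Bezdek and Schneider [12]: among spherically convex bodies of given inradius, lunes have the largest volume.

### Executions

Let $\mathcal E$ be the edge set of the initial visibility graph, and put

$$S=\{P:|p_i-p_j|\le1\text{ for all }ij\in\mathcal E\}.$$

In [1], a run follows $P'=F(P)$ and loses no visibility edge, so it stays in $S$. Since $F$ is discontinuous, it is not clear that such runs always exist. We therefore prove the bound for a larger class, which also allows the usual sliding motions.

For $P\in S$, define

$$\overline F(P)=\bigcap_{\varepsilon>0}\overline{\operatorname{conv}}\,\big\{F(Q):\ Q\in S,\ |Q-P|<\varepsilon,\ q_i=q_j\text{ whenever }p_i=p_j\big\}.$$

An **execution** is a Lipschitz path in $S$ with $P'\in\overline F(P)$ almost everywhere. Since $F(P)\in\overline F(P)$, every run in the sense of [1] is an execution.

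### Proof of Theorem 4

**Upper bound.** Let $Q\to P$ with $q_i=q_j$ whenever $p_i=p_j$. Almost every linear functional takes distinct values at distinct positions of $P$, so $\mu_i(Q)\to\mu_i(P)$ by dominated convergence. The vectors $e_{ij}$ with $p_i\ne p_j$ also converge. Lemma 8 therefore passes to $\overline F$:

$$\langle v_i,e_{ij}\rangle\ge2\mu_i(P)\qquad\text{for all }v\in\overline F(P)\text{ and all }ij\in\mathcal E\text{ with }p_i\ne p_j. \tag{13}$$

Fix a minimum spanning tree $\mathcal T\subseteq\mathcal E$ of the initial configuration, and put

$$\Lambda(t)=\sum_{ij\in\mathcal T}|p_i(t)-p_j(t)|.$$

As in Section 2, coincident robots have equal velocities at almost every time. At such times, edges of length zero contribute nothing to $\Lambda'$. By (13), almost everywhere,

$$-\Lambda'=\sum_{\substack{ij\in\mathcal T\\p_i\ne p_j}}\big(\langle v_i,e_{ij}\rangle+\langle v_j,e_{ji}\rangle\big)\ \ge\ 2\sum_{\substack{ij\in\mathcal T\\p_i\ne p_j}}(\mu_i+\mu_j).$$

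Suppose the robots are not all at one point. Since $\mathcal T$ is connected, every occupied position is then an endpoint of a tree edge of positive length. By (8), $-\Lambda'\ge2$. As $\Lambda(0)=L$, the robots gather by time $L/2$ and remain gathered.

**Existence.** We use Haddad's viability theorem [13, Chapter 4, §2]:

> Let $X\subseteq\mathbb R^m$ be locally compact. Let $\Gamma$ be an upper semicontinuous set-valued map on $X$ with nonempty compact convex values. Suppose $\Gamma(x)$ meets the contingent (tangent) cone of $X$ at every $x\in X$. Then, from every initial point, $x'\in\Gamma(x)$ has a solution in $X$ on some time interval of positive length.

Given $P\in S$, let $Y$ be the linear space of configurations $Q$ with $q_i=q_j$ whenever $p_i=p_j$. Let $X$ consist of the configurations in $S\cap Y$ with no further coincidences. It is relatively open in the closed convex set $S\cap Y$, and so locally compact. On $X$, the map $\overline F$ is bounded and has closed graph. It is therefore upper semicontinuous, and its values are nonempty, compact and convex.

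The convex inequalities $|q_i-q_j|^2\le1$ defining $S\cap Y$ are all strict at $Q=0$. Hence the tangent cone at $Q\in X$ consists of those $v\in Y$ for which

$$\langle q_i-q_j,\,v_i-v_j\rangle\le0\qquad\text{whenever }ij\in\mathcal E\text{ and }|q_i-q_j|=1.$$

By Lemma 8, this cone contains $F(Q)$. The viability theorem gives a local solution.

Speeds are bounded, so a maximal solution in $X$ either exists forever or converges in finite time to a configuration in $S$ with a new coincidence. In the latter case we restart from that configuration. There are at most $n-1$ restarts, so an execution exists for all time.

**Optimality.** Place $n$ robots on a line at unit spacing. The visibility graph is connected, and the two end robots are at distance $n-1$. With speeds at most $1$, they cannot meet before time $(n-1)/2$. ∎

## 7. What remains open

The order of the worst-case time of Euclidean contracting strategies is now determined in every dimension. For $n\ge8$, so is its exact value in terms of mean width. The exact constants in terms of diameter or circumradius are not determined here for $d\ge3$. I conjecture that the lower bound $R/\sin(\pi/n)$ in Theorem 3 is the true value.
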